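\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\sK}{\mathscr K}
\newcommand{\sU}{\mathscr U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gH}{g_{\mathrm{Hopf}}}
\newcommand{\gE}{g_{\mathrm{Euc}}}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{Type II singularities and divergence of HKT Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

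\begin{document}

\begin{abstract}
We answer the convergence question for normalized HKT Ricci flow negatively in every dimension. On each compact hypercomplex manifold with positive first quaternionic Bott-Chern class we find an open, $L^1$-dense set of initial metrics in this class for which the normalized flow does not converge. Whenever the unnormalized flow reaches the time at which the class vanishes, these solutions survive at exactly one point, the singularity is of Type II, and the analogues of Perelman's scalar curvature and diameter bounds fail. On the standard Hopf surface we also show that every HKT-Einstein metric is unstable, and that the flow fails to converge for generic smooth initial data.
\end{abstract}

\maketitle

\section{Introduction}

HyperK\"ahler with torsion (HKT) metrics, which first appeared in work of Howe-Papadopoulos \cite{HP}, play on hypercomplex manifolds much the same role as K\"ahler metrics on complex manifolds. They carry a Monge-Amp\`ere equation \cite{AV} and a notion of Einstein metric \cite{FG}, namely $\Phi(g)=\lambda g$, where $\Phi(g)$ is the $J$-invariant part of the Chern-Ricci tensor. On a compact manifold $\lambda\geq0$, and examples with $\lambda>0$ are constructed in \cite{BM,FG}. The corresponding parabolic equation is the \emph{HKT Ricci flow}
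\begin{equation}\label{f:flow}
\frac{\partial}{\partial t}g=-\Phi(g).
\end{equation}
It was introduced by Bedulli-Gentili-Vezzoni \cite{BGV}. Brienza-Streets \cite{BS} identified it as a Hermitian curvature flow and proved that the minimum of the Chern scalar curvature $s$ is nondecreasing along it.

We are concerned with the analogue of the Fano case. Let $\sK$ be the set of HKT metrics representing the first quaternionic Bott-Chern class $c_1^{qBC}$, and write $c_1^{qBC}>0$ if $\sK$ is nonempty. For $g_0\in\sK$ the class of $g_t$ is $(1-t)c_1^{qBC}$, so the maximal existence time satisfies $\Tm\leq1$. The metrics $\tilde g=g_t/(1-t)$ lie in $\sK$, and in the time $\tau=-\log(1-t)$ they solve the normalized flow
\begin{equation}\label{f:nflow}
\frac{\partial}{\partial\tau}\tilde g=-\Phi(\tilde g)+\tilde g.
\end{equation}
For normalized K\"ahler-Ricci flow on a Fano manifold, Perelman bounded the scalar curvature and diameter uniformly in time \cite{ST}, and the flow converges modulo automorphisms whenever a K\"ahler-Einstein metric exists \cite{TZ}. Convergence of (\ref{f:nflow}) is raised as a problem in \cite{BS} and again by Gentili-Vezzoni \cite{GV}. So far it has been studied on Hopf surfaces. There the HKT-Einstein metrics form a noncompact set \cite{BS}, nontrivial solitons can exist, and the flow converges for initial data invariant under a certain two-torus \cite{GV}.

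Our first main result shows that the K\"ahler picture fails on \emph{every} manifold with $c_1^{qBC}>0$.

\begin{thm}\label{t:main}
Let $(M^{4n},I,J,K)$ be a compact connected hypercomplex manifold with $c_1^{qBC}>0$, and fix $0<\epsilon<\frac14$. There is a set $\sU\subset\sK$, open in the $C^\infty$ topology and dense in the $L^1$ topology, with the following property. Given $g_0\in\sU$, there are $p\in M$ and $c,C>0$ such that the solution to (\ref{f:flow}) satisfies:
\begin{enumerate}
\item $C^{-1}g_0\leq g_t\leq Cg_0$ on $B_{g_0}\big(p,c(1-t)^{\frac14+\epsilon}\big)$ for all $t<\Tm$.
\end{enumerate}
If $\Tm=1$, then furthermore:
\begin{enumerate}[resume]
\item $dV_{g_t}\leq\exp\big(-(1-t)^{-c}\big)\,dV_{g_0}$ outside $B_{g_0}\big(p,(1-t)^c\big)$ for $t$ near $1$,
\item $\limsup_{t\to1}\,(1-t)^{\frac32-\epsilon}s(x,t)=\infty$ for every $x\neq p$,
\item $\diam(M,\tilde g)\geq c\,(1-t)^{-\frac14+\epsilon}$.
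\end{enumerate}
In particular, the normalized flow starting in $\sU$ either becomes singular in finite time or has diameter tending to infinity. It does not converge, even modulo diffeomorphisms.
\end{thm}

\noindent Thus the metric does not shrink at $p$, although its class tends to zero. By item (3), $(1-t)s$ is unbounded, which is what we mean by Type II. The equality $\Tm=1$ is the existence conjecture of \cite{BGV,BS} for this class. It is known in dimension four \cite{BS} and on locally conformally hyperK\"ahler manifolds \cite{GV}, which gives the following.

\begin{cor}\label{c:LCHK}
Items (1)--(4) hold for all $g_0\in\sU$ on every compact locally conformally hyperK\"ahler manifold which is not hyperK\"ahler. On a quaternionic Hopf surface, writing $\tilde g=w\gH$, we have $w\to0$ locally uniformly on $M\setminus\{p\}$, and $w\,dV_{\gH}$ converges to a point mass at $p$.
\end{cor}

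The source of this behavior is that the quaternionic Green's function is $-|q|^{-2}$ rather than $\log|z|$. A well of radius $r$ and depth $r^2$ in the potential can therefore be sustained by a class of size about $r^4$. The time left until extinction is then also about $r^4$, far less than the time $r^2$ needed to diffuse across the well. We make this rigorous by an induction on scales, combining a global barrier with the small perturbation theorem of Savin \cite{Savin} and Wang \cite{Wang}. Related ideas are the failure of point masses to spread under very fast diffusion, due to Brezis-Friedman \cite{BF}, and the comparison of Monge-Amp\`ere flows with envelopes by Berman-Lu \cite{BL}.

The metrics in $\sU$ are highly concentrated, and one might still hope for convergence from data which are smoothly close to an HKT-Einstein metric. Our second result rules this out in the basic example.

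\begin{thm}\label{t:hopf}
Let $M=(\HH\setminus\{0\})/\langle q\mapsto\varrho q\rangle\cong S^1\times S^3$, where $\varrho>1$ is real.
\begin{enumerate}
\item Every HKT-Einstein metric in $\sK$ is $S^1$-invariant. The linearization of (\ref{f:nflow}) on $\sK$ at such a metric has at least three positive eigenvalues, counted with multiplicity.
\item The initial data for which (\ref{f:nflow}) converges uniformly to a metric form a meagre subset of $\sK$ in the $C^\infty$ topology.
\end{enumerate}
\end{thm}

\noindent This applies to the Hopf metric and to the whole divergent sequence of \cite[Theorem 1.6]{BS}. In dimension four (\ref{f:nflow}) is a Chern-Yamabe flow \cite{BS}, so both theorems also give divergence results for that flow.

We do not prove the existence conjecture. Outside the cases of Corollary \ref{c:LCHK}, items (2)--(4) of Theorem \ref{t:main} depend on it, although the failure of convergence does not. We also do not prove that the exponents are sharp, and our results have no bearing on the case $c_1^{qBC}=0$.

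\section{HKT geometry}

In this section we fix notation and record four estimates for the potential of the flow. We follow the sign conventions of \cite[\S2]{BS}, but work with symmetric tensors in place of $(2,0)$-forms.

\subsection{Conventions}

Let $\nabla$ be the Obata connection, the torsion-free connection preserving $I,J,K$. Under the correspondence $g\leftrightarrow\Omega$ between metrics and $(2,0)$-forms, $-\partial\partial_Ju$ corresponds to the hyperHermitian tensor
\[
\cH u(X,X)=\tfrac12\sum_{L\in\{1,I,J,K\}}\nabla^2u(LX,LX).
\]
The Chern Laplacian and Chern scalar curvature are $\Delta_gu=\frac14\tr_g\cH u$ and $s=\frac12\tr_g\Phi(g)$. Given a reference metric $\hat g$, set $\Det g=\Omega^n/\hat\Omega^n=\det(\hat g^{-1}g)^{1/4}$. Then
\begin{equation}\label{f:transgression}
\Phi(g)=\Phi(\hat g)-\cH\log\Det g,\qquad dV_g=(\Det g)^2\,dV_{\hat g}.
\end{equation}

\subsection{Scalar reduction}

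Fix $\hat g\in\sK$. Then $\sK$ consists of the positive tensors $\hat g+\cH u$, and $\Phi(\hat g)=\hat g-\cH f$ for some $f\in C^\infty(M)$. If $g_t$ solves (\ref{f:flow}), so does $T^{-1}g_{Tt}$. It will be convenient to work in the class $Tc_1^{qBC}$ with $T$ small and to rescale at the end.

Let $g_0=T\hat g+\cH\phi_0>0$, and put $m=T-t$. By (\ref{f:transgression}) the solution to (\ref{f:flow}) is
\begin{equation}\label{f:scalar}
g_t=m\hat g+\cH\phi,\qquad \dot\phi=\log\Det g_t+f,\qquad \phi(0)=\phi_0.
\end{equation}
At a spatial maximum of $\phi$ we have $g_t\leq m\hat g$, so the maximal existence time, again denoted $\Tm$, is at most $T$.

\begin{lem}\label{l:basic}
On $[0,\Tm)$ the following hold.
\begin{enumerate}
\item $\sup_M\dot\phi$ is nonincreasing.
\item $\ddot\phi=-\frac12s\leq-\frac12\inf_Ms(\cdot,0)$.
\item $\int_M(\sup_M\phi-\phi)\,dV_{\hat g}\leq Cm$, where $C$ depends only on the background.
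\item Suppose $\psi\in C^\infty(M)$ satisfies $\psi\leq\phi(t_0)$ and $(T-t_1)\hat g+\cH\psi\geq b\hat g$ with $b>0$. Then
\[
\phi(t)\geq\psi+(t-t_0)(n\log b+\inf f)\qquad\text{for }t_0\leq t\leq t_1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating (\ref{f:scalar}) gives $\ddot\phi=\Delta_{g_t}\dot\phi-\frac14\tr_{g_t}\hat g$, and (1) follows from the maximum principle. We also have $\ddot\phi=\frac14\tr_{g_t}\dot g_t=-\frac12s$, so (2) is the monotonicity of $\inf_Ms$ from \cite[Theorem 1.2]{BS}. Since $\Delta_{\hat g}\phi\geq-nm$, item (3) follows from the weak Harnack inequality \cite[Theorem 8.18]{GT} along a finite chain of balls. Finally, at a spatial minimum of $\phi-\psi$ with $t\leq t_1$ we have $g_t\geq b\hat g$, hence $\dot\phi\geq n\log b+\inf f$. This gives (4).
\end{proof}

\section{Potential wells}\label{s:wells}

In this section we show that a sufficiently deep well in the potential reproduces itself at smaller and smaller scales along the flow.

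\subsection{Setup}

Fix $o\in M$ and coordinates $x\in\R^{4n}=\HH^n$ centered at $o$, in which $I,J,K$ and $\hat g$ are standard at the origin. We write $D$ for coordinate derivatives and $B_r(p)$ for coordinate balls. If $\cH_0$ denotes the operator $\cH$ of $\HH^n$, then
\begin{equation}\label{f:coords}
\cH u=\cH_0u+O\big(|x||D^2u|+|Du|\big),\qquad \cH_0|x|^2=4\gE.
\end{equation}

Fix $\beta\in(\frac14,\frac12)$, and choose $a\in(0,1)$ with
\begin{equation}\label{f:a}
\beta(2+2a)>1.
\end{equation}
Take a smooth $h:[0,\infty)\to[0,1]$ equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Define $\chi$ by $\chi(0)=0$, $\chi'(0)=1$ and $z\chi''=-(1+a)h\chi'$. Then $\chi$ is increasing and concave, $\chi(z)=z$ on $[0,2]$, and
\begin{equation}\label{f:chi}
\chi(z)=A-A'z^{-a}\quad\text{for }z\geq3
\end{equation}
with constants $A,A'>0$. Put $\ell=(8A)^{-1/2}$. As $A\geq2$, we have $\ell\leq\frac14$.

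Four further small constants are chosen below in this order: first $\delta$ and $R$, then $\kappa$, and finally $T$.

\begin{defn}\label{d:well}
Let $|p|\leq R$, $0<r<R/2$ and $\eta\leq\delta$. A function $\phi\in C^\infty(M)$ has a \emph{$(p,r,\eta)$-well} if
\begin{enumerate}[label=(W\arabic*)]
\item $D\phi(p)=0$ and $|D^2\phi(p)-2\Id|\leq\eta$,
\item $u(y)=r^{-2}\big(\phi(p+ry)-\phi(p)\big)$ satisfies $\|D^3u\|_{C^{3,1/2}(B_1)}\leq\delta$,
\item $\phi\geq\phi(p)+\frac12r^2$ on $M\setminus B_r(p)$.
\end{enumerate}
\end{defn}

\noindent Conditions (W1) and (W2) give $D^2\phi=2\Id+O(\delta)$ on $B_r(p)$. For small $\delta$ we therefore have
\begin{equation}\label{f:quadratic}
\tfrac12|x-p|^2\leq\phi(x)-\phi(p)\leq\tfrac32|x-p|^2\quad\text{on }B_r(p).
\end{equation}

\subsection{A lower barrier}

We consider smooth functions $\sigma$ on $M$ which behave like the squared distance from a point $p$ with $|p|\leq R$. Precisely, we require:
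\begin{itemize}
\item $\sigma(p)=0$, $D\sigma(p)=0$, and $D^2\sigma=2\Id+O(\delta)$ on $B_R(p)$, with a dimensional implied constant,
\item $\sigma\geq R^2$ and $|\sigma|_{C^2}\leq C(R)$ outside $B_R(p)$.
\end{itemize}
For $\lambda>0$ set $\sigma_\lambda=\lambda^2\chi(\sigma/\lambda^2)$. The next lemma is where the quaternionic structure enters.

\begin{lem}\label{l:green}
If $\delta$ and $R$ are small, there is $C_0$ independent of $p$, $\sigma$ and $\lambda$ such that
\[
\cH\sigma_\lambda\geq-C_0\lambda^{2+2a}\hat g,\qquad |\cH\sigma_\lambda|_{\hat g}\leq C_0\min\big\{1,(\lambda^2/\sigma)^{1+a}\big\}.
\]
\end{lem}

\begin{proof}
With $z=\sigma/\lambda^2$ we have
\[
\cH\sigma_\lambda(X,X)=\chi'(z)\Big(\cH\sigma(X,X)-\frac{(1+a)h(z)}{2\sigma}\sum_Ld\sigma(LX)^2\Big).
\]
The vectors $X,IX,JX,KX$ are $\hat g$-orthogonal and have the same length, so the sum is at most $|d\sigma|^2|X|^2$. Hence the bracket is bounded by $C|X|^2$ in absolute value on all of $M$. Since $\chi'(z)\leq C\min\{1,z^{-1-a}\}$, this proves the second estimate. It also proves the first outside $B_R(p)$, where $\sigma\geq R^2$.

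On $B_R(p)$, equation (\ref{f:coords}) gives $\cH\sigma\geq(4-O(\delta+R))\hat g$, and $|d\sigma|^2\leq(4+O(\delta+R))\sigma$. The bracket is then at least $(2-2a-O(\delta+R))|X|^2$, which is nonnegative because $a<1$.
\end{proof}

\begin{lem}\label{l:barrier}
Suppose $\phi$ has a $(p,r,\eta)$-well, and let $\lambda=\ell r$. There exists $\psi\in C^\infty(M)$ such that
\begin{enumerate}
\item $\psi\leq\phi$ on $M$, with equality on $B_\lambda(p)$,
\item $\psi\geq\phi(p)+\lambda^2/32$ outside $B_{\lambda/4}(p)$,
\item $\cH\psi\geq-C_0r^{2+2a}\hat g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be a fixed cutoff function, equal to $1$ on $B_{1/2}$ and supported in $B_1$. On $B_R(p)$ define
\[
\sigma=|x-p|^2+\zeta\Big(\frac{x-p}{r}\Big)\big(\phi-\phi(p)-|x-p|^2\big).
\]
Then $D^2\sigma=2\Id+O(\delta)$, and $\sigma$ extends to a function on $M$ of the kind considered above. Put $\psi=\phi(p)+\sigma_\lambda$. Item (3) is Lemma \ref{l:green}. Item (2) holds because $\sigma\geq\lambda^2/32$ outside $B_{\lambda/4}(p)$.

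On $B_{r/2}(p)$ we have $\sigma=\phi-\phi(p)$ and $\sigma_\lambda\leq\sigma$. Equality holds on $B_\lambda(p)$, where $\sigma\leq2\lambda^2$. Outside $B_{r/2}(p)$, (W3) and (\ref{f:quadratic}) give $\phi-\phi(p)\geq r^2/8=A\lambda^2\geq\sigma_\lambda$. This proves (1).
\end{proof}

\subsection{Local regularity}

The barrier will control the solution only in $C^0$. To recover derivatives we use the following case of Wang's theorem \cite{Wang}, the parabolic version of \cite{Savin}. Here $Q_\rho=B_\rho\times(-\rho^2,0]$.

\begin{thm}[Wang]\label{t:wang}
Let $G(X,\xi,y,t)$ be continuous and nondecreasing in the symmetric matrix $X$, with $G(0,0,y,t)=0$. Suppose that on the region $|X|,|\xi|\leq\delta'$, $(y,t)\in Q_1$, it is uniformly elliptic and bounded in $C^2$. There is $\mu'>0$, depending only on the dimension, $\delta'$, the ellipticity constants and the $C^2$ bound, with the following property. Every viscosity solution of $v_t=G(D^2v,Dv,y,t)$ on $Q_1$ with $|v|\leq\mu'$ has parabolic $C^{2,1/2}$ norm at most $\delta'$ on $Q_{1/2}$.
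\end{thm}

We need a version which is valid up to the initial time.

\begin{lem}\label{l:regularity}
There are $\delta_0,\mu,\Lambda>0$, depending only on the background and the chart, with the following property. Let $\phi$ be a smooth solution of (\ref{f:scalar}) on $[t_0,t_1]$, and suppose $|p|,\lambda,T-t_0\leq\delta_0$. Define
\[
U(y,\varsigma)=\lambda^{-2}\big(\phi(p+\lambda y,t_0+\lambda^2\varsigma)-\phi(p,t_0)\big)
\]
on $B_1\times[0,\varsigma_1]$, where $\varsigma_1=(t_1-t_0)/\lambda^2$. If
\[
\big\|U(\cdot,0)-|y|^2\big\|_{C^{6,1/2}(B_1)}\leq\delta_0,\qquad \varsigma_1\leq\mu,\qquad |U-U(\cdot,0)|\leq\mu,
\]
then $\|U(\cdot,\varsigma)\|_{C^{6,1/2}(B_{1/4})}\leq\Lambda$ for all $\varsigma\in[0,\varsigma_1]$.
\end{lem}

\begin{proof}
The function $U$ solves an equation $U_\varsigma=F(D^2U,DU,y,\varsigma)$. As $\delta_0\to0$, the operator $F$ converges, smoothly near $D^2U=2\Id$ and for bounded $DU$, $y$, $\varsigma$, to
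\[
F_0(D^2U)=\tfrac14\log\det(\cH_0U)+f(o).
\]
The limit equation has the solution $V_0=|y|^2+c_0\varsigma$, where $c_0=n\log4+f(o)$. Its linearization at $V_0$ is a heat equation with constant coefficients.

We first construct a reference solution. Let $\zeta$ be a cutoff function equal to $1$ on $B_{3/4}$ and supported in $B_1$. On $\R^{4n}\times[0,1]$ consider
\[
V_\varsigma=\big(\zeta F+(1-\zeta)F_0\big)(D^2V,DV,y,\varsigma),\qquad V(\cdot,0)=|y|^2+\zeta\big(U(\cdot,0)-|y|^2\big).
\]
By Schauder theory \cite[Chapter IV]{LSU} and the inverse function theorem, for small $\delta_0$ there is a solution with $V-V_0$ as small as we like in the parabolic $C^{6,1/2}$ norm. Extend $V-V_0$ to $\varsigma\in[-1,1]$ by a bounded extension operator, and set
\[
G(X,\xi,y,\varsigma)=F(D^2V+X,DV+\xi,y,\varsigma)-F(D^2V,DV,y,\varsigma).
\]

Let $v=U-V$ for $0\leq\varsigma\leq\varsigma_1$ and $v=0$ for $\varsigma<0$. On $B_{3/4}$ the functions $v$, $Dv$, $D^2v$ and $v_\varsigma$ all vanish at $\varsigma=0$. Hence $v$ is a classical solution of $v_\varsigma=G(D^2v,Dv,y,\varsigma)$ on $B_{3/4}\times[-1,\varsigma_1]$, and $|v|\leq C\mu$.

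To make $G$ globally defined, replace $F$ by $\max\{F,-N\}$ where the argument of the determinant is positive definite, and by $-N$ elsewhere. This operator is continuous and nondecreasing in the Hessian. For large $N$ it is still solved by the smooth function $U$, and it is unchanged near $V$. Thus the constants of Theorem \ref{t:wang} do not depend on $N$.

Apply that theorem, with a fixed small $\delta'$, on the cylinder of radius $\frac34$ ending at time $\varsigma_1$. For small $\mu$ it shows that $U$ is close to $V$ in $C^{2,1/2}$ on $B_{3/8}\times[0,\varsigma_1]$. There the equation for $U$ is uniformly parabolic. Differentiating it and applying the local Schauder estimates up to the initial time \cite[Theorem IV.10.1]{LSU} gives the claim.
\end{proof}

\subsection{Propagation of wells}

Now fix $\delta$ and $R$ so that the preceding lemmas apply, with $R\leq\delta_0$ and $\delta$ small compared to $\delta_0$. Choose $\kappa\in(0,1)$ so that
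\begin{equation}\label{f:kappa}
\vartheta:=\kappa^\beta/\ell\quad\text{satisfies}\quad\vartheta\leq\tfrac18,\qquad\vartheta\Lambda\leq\delta.
\end{equation}
For $k\geq0$ set
\[
m_k=\kappa^kT,\quad t_k=T-m_k,\quad r_k=m_k^\beta,\quad\lambda_k=\ell r_k,\quad\epsilon_k=m_k^{(1-2\beta)/4}.
\]
Note that $r_{k+1}=\vartheta\lambda_k$, and that $\sum_k\epsilon_k\to0$ as $T\to0$.

\begin{prop}\label{p:propagation}
Let $T$ be sufficiently small. Suppose $\Det g_0\leq T^{-1}$ and $\phi_0$ has a $(p_0,r_0,\delta/2)$-well with $|p_0|\leq r_0$. Then, whenever $t_k<\Tm$, the function $\phi(t_k)$ has a $(p_k,r_k,\eta_k)$-well, where
\[
\eta_k=\tfrac12\delta+(1+\Lambda)\sum_{j<k}\epsilon_j\leq\delta,\qquad |p_k-p_{k-1}|\leq\epsilon_{k-1}\lambda_{k-1}\quad(k\geq1).
\]
Moreover, for $t\in[t_k,t_{k+1}]$ with $t<\Tm$:
\begin{enumerate}
\item $|D^i\phi(t)-D^i\phi(t_k)|\leq\epsilon_k\lambda_k^{2-i}$ on $B_{\lambda_k/4}(p_k)$ for $i=0,1,2$,
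\item $\phi(t)\geq\phi(p_k,t_k)+\lambda_k^2/40$ outside $B_{\lambda_k/4}(p_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction. Each smallness condition below involves a positive power of $m_k\leq T$, so a single choice of $T$ works for all $k$. Assume $\phi(t_k)$ has the stated well. The bounds on the earlier centers give $|p_k|\leq2r_0$.

Let $\psi$ be the barrier of Lemma \ref{l:barrier} for $\phi(t_k)$. By (\ref{f:a}),
\[
m_{k+1}\hat g+\cH\psi\geq\big(\kappa m_k-C_0m_k^{\beta(2+2a)}\big)\hat g\geq\tfrac12\kappa m_k\hat g.
\]
By Lemma \ref{l:basic}(1) we also have $\dot\phi\leq\log T^{-1}+\sup f$. Together with Lemma \ref{l:basic}(4), this gives
\begin{equation}\label{f:sandwich}
\psi-E_k\leq\phi(t)\leq\phi(t_k)+E_k,\qquad E_k=Cm_k\log m_k^{-1},
\end{equation}
for $t\in[t_k,t_{k+1}]$ with $t<\Tm$. Since $\beta<\frac12$,
\[
\frac{m_k}{\lambda_k^2}\leq\frac{E_k}{\lambda_k^2}=C\ell^{-2}\epsilon_k^4\log m_k^{-1}\leq\epsilon_k^{7/2}.
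\]
Item (2) now follows from Lemma \ref{l:barrier}(2).

Let $U$ be the rescaling in Lemma \ref{l:regularity} about $(p_k,t_k)$ at scale $\lambda_k$. By (W1) and (W2), $U(\cdot,0)-|y|^2$ is $O(\delta)$ in $C^{6,1/2}(B_1)$. Since $\psi=\phi(t_k)$ on $B_{\lambda_k}(p_k)$, (\ref{f:sandwich}) gives $|U-U(\cdot,0)|\leq\epsilon_k^{7/2}$. The rescaled time interval also has length at most $\epsilon_k^{7/2}$. The lemma therefore bounds $U(\cdot,\varsigma)$ by $\Lambda$ in $C^{6,1/2}(B_{1/4})$. Interpolating between $C^0$ and $C^3$,
\[
\|U(\cdot,\varsigma)-U(\cdot,0)\|_{C^2(B_{1/4})}\leq C\epsilon_k^{7/6}\leq\epsilon_k,
\]
which is item (1).

Suppose now that $t_{k+1}<\Tm$, and let $U_1$ be the rescaled solution at that time. Then $D^2U_1\geq\Id$ on $B_{1/4}$ and $|DU_1(0)|\leq\epsilon_k$. So $U_1$ attains its minimum over $B_{1/4}$ at a point $y_1$ with $|y_1|\leq\epsilon_k$. Put $p_{k+1}=p_k+\lambda_ky_1$. We check the three conditions of Definition \ref{d:well}.

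The Hessians at $(p_{k+1},t_{k+1})$ and $(p_k,t_k)$ differ by at most $\epsilon_k+\Lambda|y_1|$, which gives (W1). The new rescaled function is $\vartheta^{-2}(U_1(y_1+\vartheta y)-U_1(y_1))$. Its third derivatives have $C^{3,1/2}(B_1)$ norm at most $\vartheta\Lambda\leq\delta$, which gives (W2). Inside $B_{\lambda_k/4}(p_k)$, (W3) follows from $D^2U_1\geq\Id$. Outside this ball we use item (2) and $\phi(p_{k+1},t_{k+1})\leq\phi(p_k,t_k)+E_k$ to get
\[
\phi(t_{k+1})-\phi(p_{k+1},t_{k+1})\geq\lambda_k^2/64\geq\tfrac12r_{k+1}^2.\qedhere
\]
\end{proof}

\section{Type II singularities}

In this section we read off the geometry of the solutions in Proposition \ref{p:propagation}, and then construct initial data to which it applies.

\subsection{Behavior at the singular time}

Let $\phi$ be as in Proposition \ref{p:propagation}. If $\Tm=T$ let $p=\lim p_k$, and otherwise let $p$ be the last of the points $p_k$. Since $\lambda_{k+1}\leq\lambda_k/2$, we have $|p-p_k|\leq2\epsilon_k\lambda_k$. Hence
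\begin{equation}\label{f:balls}
B_{\lambda_k/8}(p)\subset B_{\lambda_k/4}(p_k)\subset B_{\lambda_k/2}(p).
\end{equation}
From here on, constants may depend on the solution, but not on $x$ or $t$. Recall that $m=T-t$.

\begin{lem}\label{l:core}
For all $t<\Tm$ one has $\hat g\leq g_t\leq8\hat g$ on $B_{\ell m^\beta/8}(p)$.
\end{lem}

\begin{proof}
For $t\in[t_k,t_{k+1}]$ this ball lies in $B_{\lambda_k/4}(p_k)$. There $D^2\phi=2\Id+O(\delta+\epsilon_k)$ and $D\phi=O(\lambda_k)$ by Proposition \ref{p:propagation}(1). Now (\ref{f:coords}) shows that $g_t-4\hat g$ is small.
\end{proof}

Assume for the rest of this subsection that $\Tm=T$. By Lemma \ref{l:core}, $\dot\phi(p,\cdot)$ is bounded. So $\phi_*=\lim_{t\to T}\phi(p,t)$ exists, and $|\phi(p,t)-\phi_*|\leq Cm$.

\begin{lem}\label{l:outer}
For $t$ near $T$:
\begin{enumerate}
\item $\phi(t)\geq\phi_*+c\,m^{2\beta}$ outside $B_{Cm^\beta}(p)$,
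\item $\phi(t)\leq\phi_*+Cm^{1/(2n+1)}$ on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{f:quadratic}) and the bound on $|p-p_k|$,
\[
|\phi(p_k,t_k)-\phi_*|\leq C(\epsilon_k^2\lambda_k^2+m_k)=o(\lambda_k^2).
\]
Item (1) then follows from Proposition \ref{p:propagation}(2) and (\ref{f:balls}).

For (2), choose $j$ with $\lambda_j$ comparable to $m^{1/(4n+2)}$. Since $\beta(4n+2)>1$, we have $t_j\leq t$ when $m$ is small. As $\dot\phi$ is bounded above, on $B_{\lambda_j}(p_j)$ we get
\[
\phi(t)\leq\phi(t_j)+Cm_j\leq\phi_*+C\lambda_j^2.
\]
Restricting the integral in Lemma \ref{l:basic}(3) to this ball gives
\[
\sup_M\phi(t)\leq\phi_*+C\lambda_j^2+Cm\lambda_j^{-4n}\leq\phi_*+Cm^{1/(2n+1)}.\qedhere
\]
\end{proof}

\begin{prop}\label{p:typeII}
One has the following.
\begin{enumerate}
\item There is $c>0$ such that $\Det g_t\leq\exp(-m^{-c})$ outside $B_{m^c}(p)$ for $t$ near $T$.
\item If $x\neq p$ and $1<\gamma<2-2\beta$, then $\limsup_{t\to T}m^\gamma s(x,t)=\infty$.
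\end{enumerate}
\end{prop}

\begin{proof}
Given $t$ near $T$, define $t'=T-m'$ by $(m')^{2\beta}=Nm^{1/(2n+1)}$, with $N$ a large constant. Then $t'<t$, because $2\beta(2n+1)>1$. For $x\notin B_{C(m')^\beta}(p)$, Lemma \ref{l:outer} gives
\[
\phi(x,t)-\phi(x,t')\leq-c\,(m')^{2\beta}.
\]
So $\dot\phi(x,\cdot)\leq-c\,(m')^{2\beta-1}$ at some time in $[t',t]$. By Lemma \ref{l:basic}(2),
\[
\dot\phi(x,t)\leq-c\,(m')^{2\beta-1}+Cm'.
\]
Since $m'$ is a constant times a positive power of $m$, and $2\beta<1$, item (1) follows from (\ref{f:scalar}).

For (2), Lemma \ref{l:outer} shows that $\phi(x,t)\to\phi_*$. Suppose $s(x,t)\leq Cm^{-\gamma}$. Integrating $\ddot\phi=-\frac12s$ gives $-\dot\phi(x,t)\leq Cm^{1-\gamma}$, and hence
\[
\phi(x,t)-\phi_*=-\int_t^T\dot\phi(x,t'')\,dt''\leq Cm^{2-\gamma}.
\]
As $2-\gamma>2\beta$, this contradicts Lemma \ref{l:outer}(1).
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

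\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\beta=\frac14+\frac\epsilon3$. Fix any $\hat g\in\sK$ and $o\in M$, and choose the constants of \S\ref{s:wells}. Let $\sigma$ be as in Lemma \ref{l:green}, with $\sigma=|x|^2$ on $B_R(o)$. For small $T$ put
\[
r=T^\beta,\qquad\phi_0=\sigma_r,\qquad g_0=T\hat g+\cH\phi_0.
\]
By Lemma \ref{l:green} and (\ref{f:a}), $\frac12T\hat g\leq g_0\leq C\hat g$. So $g_0$ is an HKT metric with $\Det g_0<T^{-1}$.

We have $\phi_0=|x|^2$ on $B_{\sqrt2r}(o)$ and $\phi_0\geq2r^2$ elsewhere. Consequently every function sufficiently close to $\phi_0$ in $C^\infty$ has a $(p_0,r,\delta/2)$-well at its critical point $p_0$ near $o$. Thus Proposition \ref{p:propagation} applies on a $C^\infty$ neighborhood of $\phi_0$. By elliptic regularity, the corresponding metrics, divided by $T$, form a neighborhood of $g_0/T$ in $\sK$. Let $\sU$ be the union of the interiors of these neighborhoods over all $\hat g$, $o$ and small $T$.

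Lemma \ref{l:green} gives
\[
|T^{-1}g_0-\hat g|_{\hat g}\leq C_0\,T^{\beta(2+2a)-1}\sigma^{-1-a}.
\]
The function $\sigma^{-1-a}$ is integrable, because $2+2a<4n$. By (\ref{f:a}), $g_0/T\to\hat g$ in $L^1$ as $T\to0$. By (\ref{f:chi}) the convergence is smooth away from $o$. Since $\hat g$ was arbitrary, $\sU$ is dense in $L^1$.

Finally, rescale the solutions by $T^{-1}$. Item (1) is Lemma \ref{l:core}. Items (2) and (3) follow from Proposition \ref{p:typeII} and (\ref{f:transgression}), as $1<\frac32-\epsilon<2-2\beta$. By item (1), a path from $p$ which leaves the ball appearing there has $g_t$-length at least $c(1-t)^{\frac14+\epsilon}$. Dividing by $(1-t)^{1/2}$ gives item (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:LCHK}]
These manifolds carry an HKT-Einstein metric with positive constant \cite[\S2]{GV}, so $c_1^{qBC}>0$. They satisfy $\Tm=1$ by \cite[Theorem 1.3]{GV}. In dimension four $dV_{g_t}=(1-t)^2w^2\,dV_{\gH}$, so item (2) gives $w\to0$ locally uniformly away from $p$. The integral $\int_Mw\,dV_{\gH}$ is constant on $\sK$, because $\gH$ is Gauduchon. The last claim follows.
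\end{proof}

\section{HKT Ricci flow on the standard Hopf surface}

In this section $M$ is as in Theorem \ref{t:hopf}, and $\gH=2|q|^{-2}\gE$. With $\rho=\log|q|$, the Chern Laplacian of $\gH$ is
\[
\cL=\tfrac14|q|^2\Delta_{\R^4}=\tfrac14\big(\Delta_{S^3}+\partial_\rho^2+2\partial_\rho\big).
\]
By (\ref{f:transgression}), $\Phi(w\gH)=(1-\cL\log w)\gH$. The range of $\cL$ consists of the functions of mean zero. So $\sK$ is identified with the positive smooth functions $w$ of mean one, and (\ref{f:nflow}) becomes
\begin{equation}\label{f:w}
w_\tau=\cL\log w+w-1.
\end{equation}
Solutions exist for all time by \cite[Theorem 1.5]{BS}.

\subsection{Instability of HKT-Einstein metrics}

Translations of $\HH$ do not descend to $M$, but they still provide test functions for the linearized operator.

\begin{prop}\label{p:unstable}
Let $w\in\sK$ be a stationary solution of (\ref{f:w}). Then $w$ is independent of $\rho$. The linearization $z\mapsto\cL(z/w)+z$, acting on functions of mean zero, has at least three positive eigenvalues, counted with multiplicity.
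\end{prop}

\begin{proof}
The function $u=\log w$ solves $\cL u=1-e^u$. Multiply by $u_\rho$ and integrate over $M$. Every term vanishes except $\frac12\int u_\rho^2$, so $u_\rho=0$.

The function $v=2w|q|^{-2}$ on $\R^4\setminus\{0\}$ is therefore homogeneous of degree $-2$, and it satisfies $\Delta_{\R^4}\log v=-2v$. For $e\in\R^4$ write $\partial_e\log v=|q|^{-1}\psi_e$, with $\psi_e\in C^\infty(S^3)$. Differentiating the equation in the direction $e$ gives
\[
\Delta_{S^3}\psi_e-\psi_e=-4w\psi_e.
\]
For $e\neq0$ we have $\psi_e\not\equiv0$, because $v$ is not constant along the ray through $e$. Hence
\[
\tfrac14\int_{S^3}|d\psi_e|^2=\int_{S^3}w\psi_e^2-\tfrac14\int_{S^3}\psi_e^2<\int_{S^3}w\psi_e^2
\]
on a four-dimensional space of functions.

By the min-max principle, the problem $-\frac14\Delta_{S^3}\psi=\nu w\psi$ has at least four eigenvalues $\nu<1$. Exactly one of them is zero. For each of the others, $z=w\psi$ has mean zero and $\cL(z/w)+z=(1-\nu)z$.
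\end{proof}

\subsection{Proof of Theorem \ref{t:hopf}}

\begin{proof}[Proof of Theorem \ref{t:hopf}]
Item (1) is Proposition \ref{p:unstable}. For item (2) we use the standard invariant cone argument from center-stable manifold theory.

Let $X$ be the closure of the smooth functions of mean zero in $C^{2,1/2}(M)$, and let $P$ be the time-one map of (\ref{f:w}). Near a stationary solution $w_*$, the map $P$ is $C^1$ on $w_*+X$ and $S=DP(w_*)$ is compact. Split $X=X^+\oplus X^0$ according to the parts of the spectrum of $S$ with modulus greater than $1$ and at most $1$. By Proposition \ref{p:unstable}, $X^+\neq0$, and it consists of smooth functions. Choose $1<\nu_0<\nu_1$ and an equivalent norm $\|z\|=\max\{\|z^+\|,\|z^0\|\}$ such that
\[
\|Sz\|\geq\nu_1\|z\|\quad\text{on }X^+,\qquad\|Sz\|\leq\nu_0\|z\|\quad\text{on }X^0.
\]
Let $\mathscr B$ be a closed ball about $w_*$ on which $\|DP-S\|<\frac13(\nu_1-\nu_0)$, and let $\mathscr C$ be the open cone $\{\|z^+\|>\|z^0\|\}$.

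If $w,w'\in\mathscr B$ and $w'-w\in\mathscr C$, then $P(w')-P(w)\in\mathscr C$, and the $X^+$ component grows by a factor of at least $\nu_0$. Therefore the difference of two points whose forward orbits stay in $\mathscr B$ never lies in $\mathscr C$.

We claim that each closed set
\[
Z_j=\{w_0\in\sK\ |\ P^i(w_0)\in\mathscr B\text{ for all }i\geq j\}
\]
has empty interior. Suppose $w_0$ is an interior point, and let $z$ be smooth with mean zero. Then $P^j(w_0+\epsilon z)-P^j(w_0)\notin\mathscr C$ for small $\epsilon$, so $DP^j(w_0)z\notin\mathscr C$. It thus suffices to show that $DP^j(w_0)$ has dense range in the smooth functions of mean zero.

Let $\xi$ be a distribution annihilating this range, and let $w$ be the solution with initial value $w_0$. Solve the adjoint equation
\[
-\xi_\tau=w^{-1}\cL^*\xi+\xi
\]
backwards from time $j$ with terminal value $\xi$. The solution is smooth for $\tau<j$. At $\tau=0$ it annihilates all functions of mean zero, so it equals a constant $b$. Since $be^{-\tau}$ is also a solution, backward uniqueness for parabolic equations \cite{LM} shows that $\xi$ is constant. By the Hahn-Banach theorem the range is dense, which proves the claim.

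The set of stationary solutions is separable, so it is covered by the interiors of countably many such balls $\mathscr B$. If a solution converges uniformly to a metric, then by parabolic regularity it converges smoothly, and the limit is stationary. Its initial value therefore lies in one of countably many closed nowhere dense sets $Z_j$.
\end{proof}

\end{document}
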